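\documentclass[12pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Res}{Res}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\veps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{On the isotopy classification of taut submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In how many ways can a smooth $4$-manifold be placed in $\CP^3$ so that, like an algebraic surface, it is taut? We show that a taut embedding of nonzero degree is determined up to isotopy by its homotopy class. We also find complete isotopy invariants for taut submanifolds of $\CP^{n+1}$ of degree $d\ge3$ for all $n\ge3$, apart from one borderline value of the middle Betti number when $n$ is odd. In these dimensions and degrees the algebraic hypersurface is the only taut representative of its class with its Betti numbers, and it is obtained from any smaller one by adding unknotted handles. A similar uniqueness theorem holds in every simply connected manifold of even dimension at least $6$.
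\end{abstract}
\maketitle

\section{Introduction}
The Thom conjecture compares a nonsingular algebraic hypersurface $V_d\subset\CP^{n+1}$ of degree $d$ with the smooth submanifolds homologous to it. In higher dimensions the natural competitors are those which satisfy the Lefschetz hyperplane theorem in its strong form. A closed oriented submanifold $M^{2n}\subset N^{2n+2}$ is \emph{taut} if its exterior $C$ satisfies $\pi_k(C,\partial C)=0$ for $k\le n$. The hypersurface $V_d$ is taut, and many other examples come from the work of Kato and Matsumoto \cite{kato-matsumoto} and Quinn \cite{quinn}. Thomas and Wood \cite{thomas-wood} bounded $b_n(M)$ from below by the signatures of a branched cover.

Kronheimer and Mrowka \cite{km} proved that $V_d$ has minimal genus when $n=1$. For odd $n>1$ Freedman \cite{freedman} found taut submanifolds smaller than $V_d$, and minimality also fails for $n=2$.

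\begin{theorem}[Ruberman-Slapar-Strle \cite{rss}]
For each $d\ge5$ the class of $V_d$ in $\CP^3$ contains a smooth simply connected $4$-manifold whose second Betti number is less than $b_2(V_d)$.
\end{theorem}

So $V_d$ is not singled out by its size. One would then like to describe all taut representatives of its class up to isotopy, and to locate $V_d$ among them. The model for an answer is the unknotting theorem, which in even dimensions says that taut spheres are standard.

\begin{theorem}[Levine \cite{levine}]
A smooth knot $S^k\subset S^{k+2}$ with $k\ge4$ is trivial if its complement is homotopy equivalent to a circle.
\end{theorem}

For nonzero homology classes there are topological uniqueness theorems for $2$-spheres in $4$-manifolds, due to Lee and Wilczy\'nski \cite{lee-wilczynski} and Hambleton and Kreck \cite{hambleton-kreck}. In $\CP^3$, Chen \cite{chen} recently used algebraic monodromy and Seiberg-Witten theory to show that a diffeomorphism of $V_d$ preserving the hyperplane class extends over the ambient space.

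Our main result is an unknotting theorem for all taut $4$-manifolds of nonzero degree in $\CP^3$. Everything below is smooth, and isotopies are ambient. We write $x$ for the standard generator of $H^2(\CP^{n+1})$ and $h$ for its restriction to a submanifold.

\begin{thm}\label{T:main}
Two taut embeddings $\iota_0,\iota_1\colon M\to\CP^3$ of a closed $4$-manifold, of nonzero degree, are isotopic if and only if $\iota_0^*x=\iota_1^*x$.
\end{thm}

Thus the diffeomorphism type of the pair $(M,h)$ is a complete invariant of a taut submanifold of $\CP^3$. No stabilization is needed and nothing is assumed about $b_2$, so the theorem applies equally to $V_d$ and to the smallest taut representatives of its class. The smooth structure does matter: for $d\ge5$ infinitely many non-isotopic taut submanifolds have the same exterior as $V_d$ (Corollary \ref{C:exotic}). In higher dimensions only algebraic invariants remain.

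\begin{thm}\label{T:higher}
Let $M_0$ and $M_1$ be taut submanifolds of $\CP^{n+1}$ of degree $d\ge1$, where $n\ge3$.
\begin{enumerate}
\item If $n$ is even, they are isotopic if and only if there is an isometry $H^n(M_0)\to H^n(M_1)$ preserving $h^{n/2}$.
\item If $n$ is odd and $d\ge3$, they are isotopic if and only if $b_n(M_0)=b_n(M_1)$, except possibly when $d$ is even or equal to $3$ and equality holds in the Thomas-Wood bound \eqref{E:TW}.
\end{enumerate}
\end{thm}

To add an \emph{unknotted handle} to a submanifold is to take the connected sum of pairs with the standard $S^n\times S^n\subset S^{2n+2}$.

\begin{corollary}\label{C:Vd}
Let $n\ge3$ and $d\ge3$, and let $M\subset\CP^{n+1}$ be taut of degree $d$. If $b_n(M)=b_n(V_d)$, then $M$ is isotopic to $V_d$. Otherwise the larger of the two is isotopic to the smaller one with unknotted handles added.
\end{corollary}

The method is not tied to projective space. Let $N$ be a closed oriented simply connected manifold of dimension $2m$, where $m=n+1\ge3$, and let $\alpha\in H^2(N)$ be $d$ times a primitive class, $d\ge1$. For $M$ dual to $\alpha$ and $0\le j\le d$ put
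\begin{equation}\label{E:r-sigma}
r(M)=(-1)^m\bigl(\chi(N)-\chi(M)\bigr),\qquad
\sigma_j=\Bigl\langle\frac{e^{(1-2j/d)\alpha}}{\cosh\alpha}\,\mathcal L(N),[N]\Bigr\rangle,
\end{equation}
where $\mathcal L$ is the Hirzebruch class. By the signature theorem $\sigma_0=\sigma(N)+\sigma(M)$. The bound of Thomas and Wood for taut $M$ is
\begin{equation}\label{E:TW}
r(M)\ge\max_{0<j<d}|\sigma_j|.
\end{equation}
Let $\tau=\max_{0\le j\le d}|\sigma_j|$, and let $\beta_i$ be the maximum of $\dim H_i(N;\F_p)$ over all primes $p$.

\begin{thm}\label{T:general}
Let $M_0,M_1\subset N$ be taut submanifolds dual to $\alpha$ with
$$r(M_0)=r(M_1)\ge\tau+\beta_m+2\beta_n+4.$$
If $\dim N\ge8$, then $M_0$ and $M_1$ are isotopic. If $\dim N=6$, then they have isotopic tubular neighborhoods.
\end{thm}

The additive constant depends only on $N$. The hypothesis holds for ample divisors and for Donaldson's symplectic hypersurfaces of large degree, whose smooth isotopy types are therefore determined by cohomological data (Corollary \ref{C:ample}). We do not settle the borderline case of Theorem \ref{T:higher}, and we do not discuss which Betti numbers and intersection forms occur.

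The proofs start from a cobordism between the two submanifolds in $N\times I$. We make it an $h$-cobordism and then apply Kreck's modified surgery \cite{kreck} to its exterior, whose fundamental group is $\Z/d$. The general cancellation theorems for this theory \cite{kreck,crowley-sixt} require hyperbolic summands in the equivariant intersection form. Here there are none, because the relevant form vanishes under augmentation. We solve the algebraic problem one prime at a time and combine the solutions by strong approximation. This requires only that certain signature inequalities be strict, and in $\CP^3$ they always are.

%
%
\section{Basic properties}

We keep $N$, $\alpha$ and $d$ as above. Let $L$ be the Hermitian line bundle over $N$ with $c_1(L)=\alpha$ and let $B$ be its circle bundle. Then $\pi_1(B)=\Z/d$ is generated by the class $t$ of a fibre. Put $\Lambda=\Z[t]/(t^d-1)$, with the involution $\bar t=t^{-1}$. For a $d$-th root of unity $\omega$ let $\C_\omega$ be $\C$ with $t$ acting as $\omega$. The signature and definiteness of a skew-Hermitian form are those of $i$ times the form.

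A submanifold $M$ dual to $\alpha$ is the transverse zero set of a section $s$ of $L$. The closure in $B$ of the image of $s/|s|$ is a copy of the exterior $C$, with $\partial C=B|_M$. We always regard $C$ as a subset of $B$ in this way.

\begin{proposition}\label{P:connected}
If $M$ is taut, then $(N,M)$ is $n$-connected and $(B,C)$ is $m$-connected. In particular $M$ is simply connected and $\pi_1(C)=\Z/d$.
\end{proposition}

\proof
Up to homotopy $C$ is obtained from $\partial C$ by attaching cells of dimension at least $m$, which gives the first claim. The map
\begin{equation}\label{E:book}
C\times I\to B,\qquad (z,\theta)\mapsto e^{2\pi i\theta}z
\end{equation}
sends the boundary into $C$ and the interior homeomorphically onto $B\setminus C$. So $B$ is obtained from $C$ by attaching cells of dimension at least $m+1$.
\endproof

Let $K$ be the kernel of $H_m(C;\Lambda)\to H_m(B;\Lambda)$, and let $\lambda_C$ be the equivariant intersection form of $C$. Our forms are linear in the second variable.

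\begin{proposition}\label{P:form}
Let $M$ be taut and $r=r(M)$.
\begin{enumerate}
\item $\lambda_C(K,K)\subset(1-t)\Lambda$.
\item If $r\ge\beta_m+3$, then for each maximal ideal $\mm\subset\Lambda$ there are $x_i,y_i\in K$, $1\le i\le3$, such that $\lambda_C(x_i,y_j)=(1-t)b_{ij}$ with $\det(b_{ij})\notin\mm$.
\item For $\omega=e^{2\pi ij/d}$, $0<j<d$, the form on $K\otimes\C_\omega$ is nonsingular, of rank $r$ and signature $\pm\sigma_j$.
\end{enumerate}
\end{proposition}

\proof
The map \eqref{E:book} gives the isomorphism in the composition
$$\var\colon H_m(C,\partial C;\Lambda)\cong H_{m+1}(B,C;\Lambda)\to H_m(C;\Lambda),$$
which is the variation map of an open book with page $C$. Its image is $K$. The two ends of $C\times I$ lift to copies of $C$ which differ by $t$. Hence, with a suitable sign, $\var u$ maps to $(1-t)u$ in $H_m(C,\partial C;\Lambda)$. If $b(u,v)$ denotes the intersection number of $\var u$ with the relative class $v$, then
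$$\lambda_C(\var u,\var v)=(1-t)\,b(u,v).$$
This proves (1).

Let $k$ be a residue field of $\Lambda$, or $\C_\omega$. By tautness, $H_m(C,\partial C;k)=H_m(C,\partial C;\Lambda)\otimes k$. By duality, the rank of $b$ over $k$ is the rank of $\var$ with the conjugate coefficients. Also by duality $H_i(C;k)=0$ for $i>m$. Since $r=(-1)^m\chi(C)$ and $(B,C)$ is $m$-connected, the rank of $\var$ with coefficients in $k$ is
$$\dim H_m(C;k)-\dim H_m(B;k)=r-\sum_{i\le m}(-1)^{m-i}\dim H_i(B;k).$$
If $t\ne1$ in $k$, then the fibre of $B$ is acyclic and the sum is zero. If $k=\F_p$ with $t=1$, the Gysin sequence shows that the sum is $\dim H_m(N;\F_p)$ minus the rank of $\alpha\cap\colon H_{m+1}(N;\F_p)\to H_{m-1}(N;\F_p)$. So $b$ has rank at least $r-\beta_m$ over each residue field, which proves (2).

For $\omega\ne1$ the same computation shows that $K\otimes\C_\omega=H_m(C;\C_\omega)$ has dimension $r$ and carries a nonsingular form. It is an eigenspace in the middle homology of the $d$-fold cover of $N$ branched along $M$. By the $G$-signature theorem, the equivariant signature of $t^l$ on this cover is, up to a common sign, $\langle\coth((\alpha+\pi il)/d)\tanh(\alpha)\mathcal L(N),[N]\rangle$. Fourier inversion gives $\pm\sigma_j$, as in \cite{thomas-wood}.
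\endproof

Part (3) implies \eqref{E:TW}. We call a taut submanifold $M$ \emph{admissible} if $m$ is odd and $d\le2$, or if the following both hold:
\begin{itemize}
\item $r(M)\ge\beta_m+3$;
\item $r(M)>|\sigma_{d/e}|$ for every divisor $e\ge3$ of $d$, and also for $e=2$ if $d$ and $m$ are even.
\end{itemize}

\begin{proposition}\label{P:projective}
Let $M\subset\CP^m$ be taut of degree $d$.
\begin{enumerate}
\item If $m$ is odd, then $M$ is admissible.
\item If $m$ is even and $d\ge3$, then $M$ is admissible, unless $d$ is even or equal to $3$ and \eqref{E:TW} is an equality.
\item If $m\ge4$ and $d\ge3$, then $r(V_d)\ge\tau+2$.
\end{enumerate}
\end{proposition}

\proof
We may assume $d\ge3$. For $\CP^m$ we have $\sigma_j=(-1)^{\lfloor m/2\rfloor}u_m(j)$, where
$$u_m(j)=(-1)^{\lfloor m/2\rfloor}\Res_{y=0}\frac{e^{(d-2j)y}}{\cosh(dy)\tanh^{m+1}y}.$$
Then $u_m(d-j)=(-1)^mu_m(j)$, and $u_m(0)=\pm1$ for even $m$. The identity $e^{2y}-1=(e^{2y}+1)\tanh y$ gives
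\begin{equation}\label{E:recursion}
(-1)^m\bigl(u_m(j)-u_m(j-1)\bigr)=u_{m-1}(j)+u_{m-1}(j-1).
\end{equation}
Starting with $u_2(j)=2j(d-j)-1$, induction on $m$ yields the following.
\begin{itemize}
\item For odd $m\ge3$, the function $u_m$ is strictly decreasing on $0\le j\le d$ and $u_m(1)\ge3$. The difference $u_m(0)-u_m(1)$ is at least $2$, and at least $6$ if $m\ge5$.
\item For even $m\ge4$, the function $u_m$ is strictly increasing on $0\le j\le d/2$ and $u_m(1)\ge7$.
\end{itemize}

Let $m$ be odd. Then $\beta_m=0$, $r(M)=b_n(M)-2$ and $|\sigma(M)|=u_m(0)$. So $r(M)\ge u_m(0)-2$. When $m=3$ the signature is negative while $h^2=d>0$, and so $r(M)\ge u_3(0)$. In all cases $r(M)>u_m(1)\ge3$, which proves (1).

Let $m$ be even. Then $\beta_m=1$, and \eqref{E:TW} reads $r(M)\ge u_m(\lfloor d/2\rfloor)\ge7$. For a divisor $e\ge3$ we have $d/e<\lfloor d/2\rfloor$ unless $d=3$. This proves (2).

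For (3) write $r_m$ and $\tau_m$ for $r(V_d)$ and $\tau$ in $\CP^m$. The complement of the Fermat hypersurface is covered $d$ times by its Milnor fibre, so $r_m=((d-1)^{m+1}+(-1)^m)/d$ and $r_m=(d-1)r_{m-1}+(-1)^m$. For odd $m$, summing \eqref{E:recursion} over $1\le j\le d$ gives $\tau_m\le(d-1)\tau_{m-1}+1$. For even $m$, summing over $1\le j\le d/2$ and using $u_{m-1}(1)\le\tau_{m-1}-2$ gives $\tau_m\le(d-1)\tau_{m-1}-1$. Hence
$$r_m-\tau_m\ge(d-1)(r_{m-1}-\tau_{m-1})+2(-1)^m.$$
We saw above that $r_3\ge\tau_3$, and (3) follows.
\endproof

%
%
\section{Lagrangian complements}

This section contains the algebraic part of the argument. Put $\veps=(-1)^m$. For square matrices over a commutative ring $R$ with involution, we write $Y\equiv Y'$ if $Y-Y'$ has the form $Z-\veps Z^*$. The hyperbolic quadratic form on $R^{2\ell}$ is given by
$$\Psi=\begin{bmatrix}0&1\\0&0\end{bmatrix},\quad \Phi=\Psi+\veps\Psi^*,\quad
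\lambda(v,w)=v^*\Phi w,\quad \mu(v)=v^*\Psi v,$$
where the blocks have size $\ell$ and $\mu$ is taken modulo $\equiv$. Its group of isometries $U(R)$ consists of the invertible $g$ with $g^*\Psi g\equiv\Psi$. We call the following isometries \emph{elementary}: the matrices
$$\begin{bmatrix}1&S\\0&1\end{bmatrix},\qquad\begin{bmatrix}1&0\\S&1\end{bmatrix},\qquad
\Delta(a)=\begin{bmatrix}a^{-1}&0\\0&a^*\end{bmatrix}$$
with $S\equiv0$ and $a\in\GL_\ell(R)$, and the flips $\left[\begin{smallmatrix}0&\veps\\1&0\end{smallmatrix}\right]$ of the coordinate hyperbolic planes.

\begin{proposition}\label{P:complement}
Let $X\subset\Lambda^{2\ell}$ be a free direct summand of rank $\ell$. Suppose that $\veps=-1$ and $d\le2$, or that the following hold.
\begin{enumerate}
\item[(a)] $\lambda(X,X)\subset(1-t)\Lambda$.
\item[(b)] For each maximal ideal $\mm$ there are $x_i,y_i\in X$, $1\le i\le3$, such that $\lambda(x_i,y_j)=(1-t)b_{ij}$ with $\det(b_{ij})\notin\mm$.
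\item[(c)] For each divisor $e\ge3$ of $d$, and for $e=2$ if $d$ is even and $\veps=1$, the form on $X\otimes\C_\omega$ is indefinite for $\omega=e^{2\pi i/e}$.
\end{enumerate}
Then there is $g\in U(\Lambda)$ such that $gX$ is a complement to $0\oplus\Lambda^\ell$.
\end{proposition}

\proof
The annihilator $X^\perp$ is stably free of rank $\ell$, and so it is free because $\Lambda$ has Krull dimension one. Let $\iota$ be a $2\ell\times\ell$ matrix whose columns are a basis of $X^\perp$, and let $\iota'=\left[\begin{smallmatrix}1\\ \iota^*\Psi\iota\end{smallmatrix}\right]$. These two embeddings induce the same quadratic form on $\Lambda^\ell$. Call $g\in U(R)$ a \emph{solution} over a $\Lambda$-algebra $R$ if $g\iota=\iota'$. It suffices to find a solution over $\Lambda$: then $gX^\perp$ is complementary to the Lagrangian $0\oplus\Lambda^\ell$, and hence so is $gX$. A solution may be multiplied on the right by any element of the group $G(R)\subset U(R)$ of isometries fixing $X^\perp$ pointwise.

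\smallskip
\emph{Step 1: An invariant of isometries.}
Let $F$ be $\Q$ or $\Q_p$. The ring $\Lambda\otimes F$ is the product of the rings $\Q(\zeta_e)\otimes F$ for $e\mid d$, and $g\in U(\Lambda\otimes F)$ has corresponding components $g_e$. Let $\delta(g)$ consist of $\det g$ and, if $\veps=1$, of the spinor norms of the orthogonal components $g_e$, $e\le2$. Thus $\delta$ is a homomorphism to an abelian group. It is trivial on unipotent elements, and on flips if $\veps=-1$. For a unit $a$ write $\delta[a]$ for the value with determinant $\bar a/a$ and spinor norms $a(\pm1)$. Then $\delta(\Delta(a))=\delta[\det a]$.

If $\veps=1$ we make a normalization. By (a), the reductions of $\iota$ and $\iota'$ at $t=1$ are bases of Lagrangians in $\Z^{2\ell}$, so they differ by an element of $U(\Z)$. After applying this element to $X$ and $\iota$ we may assume that they agree. The component $g_1$ of any solution then fixes a Lagrangian pointwise, so it is unipotent.

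\smallskip
\emph{Step 2: Solutions over $\Lambda_p=\Lambda\otimes\Z_p$.}
The ring $\Lambda_p$ is a product of complete local rings, which are permuted by the involution. Let $A$ be the product over one orbit and let $J$ be its radical. Then $A/J$ is a finite field, or a product of two fields interchanged by the involution. By Witt's theorem there is a solution over $A/J$, and by the Bruhat decomposition it is a product of elementary isometries. (See \cite{taylor}; in the second case $U(A/J)$ is a general linear group and both facts are linear algebra.) Lift the factors to $A$. Their product takes $\iota$ to a matrix whose upper block $a$ is invertible. Applying $\Delta(a)$ and then a lower triangular elementary isometry takes this matrix to $\iota'$.

So there is a solution $g$ over $A$ which is a product of elementary isometries. Hence
\begin{equation}\label{E:delta}
\delta(g)=\delta[a]\,\delta(\mathrm{flip})^i\qquad\text{for some $a\in A^\times$ and $i\in\{0,1\}$.}
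\end{equation}

\smallskip
\emph{Step 3: The solution over $A$ can be chosen with $\delta(g)=1$.}
If $\veps=-1$ and $d\le2$, all isometries are symplectic and there is nothing to prove. So assume (a) and (b).

Suppose first that $1-t$ is a unit of $A$. By (b) the form on $X\otimes A/J$ has rank at least $3$, so it contains a hyperbolic plane. This lifts to a hyperbolic plane in $X\otimes A$ by Hensel's lemma. The isometries of this plane, extended by the identity, lie in $G(A)$ and realize all the values \eqref{E:delta}. So we can correct $g$.

Otherwise $A$ is local with residue field $\F_p$ and $A/(1-t)=\Z_p$. We first choose $v,w\in X\otimes A$ with
$$\lambda(v,w)=1-t,\qquad \mu(v)\equiv\psi_1,\qquad\mu(w)\equiv\psi_2,\qquad \psi_1,\psi_2\in(1-t)A.$$
By (a), the reduction of $\mu|_X$ at $t=1$ is zero if $\veps=1$, and is a homomorphism to $\Z/2$ if $\veps=-1$. The integer combinations of the $x_i$ on which it vanishes therefore span a subspace of $\F_p^3$ of dimension at least $2$, and likewise for the $y_j$. The nonsingular pairing $(b_{ij})$ modulo $J$ cannot vanish on the product of these subspaces. This gives $v$ and $w$, after rescaling $w$ by a unit.

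Let $T$ be the matrix with columns $v$ and $w$. For $u\in A$ put
$$\psi=\begin{bmatrix}\psi_1&1-t\\0&\psi_2\end{bmatrix},\quad
S=\begin{bmatrix}0&-\veps\bar u\\u&0\end{bmatrix},\quad
c=S(1+\psi S)^{-1},\quad \gamma_u=1-TcT^*\Phi.$$
Here $\psi\equiv T^*\Psi T$ and $S\equiv0$, and $1+\psi S$ is invertible because $\psi$ has entries in $J$. Expanding,
$$\gamma_u^*\Psi\gamma_u-\Psi\equiv\Phi^*T\,c^*(\psi c-1)\,T^*\Phi,$$
and $c^*(\psi c-1)=-((1+\psi S)^{-1})^*S^*(1+\psi S)^{-1}\equiv0$. So $\gamma_u$ is an isometry. It fixes $X^\perp$, so $\gamma_u\in G(A)$.

We claim that $\delta(\gamma_u)=\delta[a_u]$, where
$$a_u=\det(1+\psi S)=1+(1-t)u+\veps\psi_1\psi_2u\bar u.$$
Indeed, since $T^*\Phi T=\psi+\veps\psi^*$ and $S^*=-\veps S$,
$$\det\gamma_u=\det\bigl(1-(\psi+\veps\psi^*)c\bigr)=\frac{\det(1+\psi^*S^*)}{\det(1+\psi S)}=\frac{\bar a_u}{a_u}.$$
Now consider an orthogonal component. If $u\ne0$ and $T$ is injective there, then $c^{-1}$ is the matrix of the Wall form of $\gamma_u$ on the image of $1-\gamma_u$. The spinor norm is the discriminant of that form \cite[Chapter 11]{taylor}, which is $a_u/u^2$. If $u=0$ or $T$ is not injective, then $1-\gamma_u$ has rank at most one and $\det\gamma_u=1$, so $\gamma_u=1$; and $a_u=(1+(1-t)u/2)^2$ is a square. This proves the claim.

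Because $\psi_1\psi_2\in(1-t)J$, successive approximation shows that $a_u$ takes every value in $1+(1-t)A$. So we can correct $g$ to make $a\in\Z_p^\times$ in \eqref{E:delta}. If $\veps=-1$, then $\delta(g)=1$ already. If $\veps=1$, the component $g_1$ is unipotent by Step 1. Its determinant shows that $i=0$, and its spinor norm then shows that $a$ is a square. Again $\delta(g)=1$.

Taking the product over all $A$, we obtain solutions $g^{(p)}\in U(\Lambda_p)$ with $\delta(g^{(p)})=1$.

\smallskip
\emph{Step 4: A solution over $\Lambda$.}
Let $X_e$ be a complement to the radical in $X\otimes\Q(\zeta_e)$. The $e$-component of $G$ is the semidirect product of the isometry group of $X_e$ and a unipotent group. If $e\le2$ and $\veps=-1$, the first factor is a symplectic group. If $e=1$ and $\veps=1$, it is trivial by (a). In the remaining cases $X_e$ has rank at least $3$ by (b), and is indefinite at some infinite place by (c).

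Witt's theorem gives a solution $g^{(0)}$ over $\Lambda\otimes\Q$. For $e\ge3$, the isometries of $X_e$ realize all determinants of norm one. For $e=2$ and $\veps=1$, they realize all pairs of a determinant and a spinor norm \cite[101:8]{omeara}. So we may assume that $\delta(g^{(0)})=1$. For almost all $p$ we have $g^{(0)}\in U(\Lambda_p)$, and for these we take $g^{(p)}=g^{(0)}$.

Let $\widetilde G$ be the algebraic group over $\Q$ obtained from $G$ by replacing each unitary factor with the special unitary group and the orthogonal factor with the spin group. The elements $k_p=(g^{(0)})^{-1}g^{(p)}$ lie in $G$ and have $\delta(k_p)=1$, so they lift to $\widetilde G(\Q_p)$. The group $\widetilde G$ is the semidirect product of a unipotent group and a simply connected semisimple group, each of whose $\Q$-simple factors has a noncompact group of real points. By the strong approximation theorem \cite[Theorem 7.12]{platonov-rapinchuk}, its rational points are dense in its finite adelic points. Hence there is $k\in G(\Lambda\otimes\Q)$ with $k\in k_pU(\Lambda_p)$ for all $p$. The solution $g^{(0)}k$ lies in every $U(\Lambda_p)$, and therefore in $U(\Lambda)$.
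\endproof

%
%
\section{Surgery on the exterior}

We recall what we need from modified surgery. Given a finite complex $Y$ with an oriented stable bundle $\xi$, a $(Y,\xi)$-manifold is a manifold with a map to $Y$ and an identification of its stable normal bundle with the pull-back of $\xi$. Let $E$ be a compact $(Y,\xi)$-manifold of dimension $2q+1\ge5$. Suppose that $\partial E$ is the union of $C_0$ and $C_1$ along their common, possibly empty, boundary, that the maps $C_i\to Y$ are $q$-connected, and that $\chi(C_0)=\chi(C_1)$.

After surgery in the interior, $E\to Y$ is $q$-connected. Let $O\subset E$ be a disjoint union of $\ell$ copies of $S^q\times D^{q+1}$, compatible with the normal structure, whose cores generate the kernel of $\pi_q(E)\to\pi_q(Y)$. Let $E^\circ$ be the closure of $E\setminus O$. With coefficients in $R=\Z[\pi_1Y]$, the boundary map identifies
$$X=H_{q+1}(E^\circ,\partial O\cup C_0)$$
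with a based summand of rank $\ell$ in the hyperbolic form $H_q(\partial O)=R^{2\ell}$. Kreck's obstruction is the class of this summand, up to stabilization and the action of the simple isometries which represent zero in $L^s_{2q+1}(R)$.

\begin{theorem}[Kreck \cite{kreck}, Nagy \cite{nagy}]\label{T:kreck}
In each of the following cases $E$ is $(Y,\xi)$-bordant rel boundary to an $s$-cobordism.
\begin{enumerate}
\item There is a simple isometry $g$ representing zero in $L^s_{2q+1}(R)$ such that the projection $gX\to R^\ell\oplus0$ is a simple isomorphism. (If $q=3,7$ we assume here that $w_{q+1}(\xi)$ vanishes on $\pi_{q+1}(Y)$.)
\item $Y$ is simply connected and $q$ is odd.
\item $Y$ is simply connected, $q$ is even, and the kernel of $H_q(C_0)\to H_q(Y)$ contains a hyperbolic plane.
\item $Y$ is simply connected, $q$ is even, $H_q(Y)$ is free, the $C_i$ are closed, and there is an isometry $H_q(C_0)\to H_q(C_1)$ commuting with the maps to $H_q(Y)$.
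\end{enumerate}
\end{theorem}

Case (1) is \cite[Theorem 4]{kreck}, cases (2) and (3) are in \cite[Theorem 5]{kreck} (see also \cite{crowley-sixt}), and case (4) is \cite[Theorem 1.2]{nagy}.

For a manifold $W$ carrying a complex line bundle, we write $D(W)$ and $S(W)$ for the disk and circle bundles. If $W$ maps to $N$, the line bundle is the pull-back of $L$.

\begin{lemma}\label{L:product}
Let $W$ be a simply connected $h$-cobordism from $M_0$ to $M_1$ of dimension at least $5$, carrying a complex line bundle. Then $D(W)$ is diffeomorphic to $D(M_0)\times I$ rel $D(M_0)$, with $S(W)$ corresponding to $S(M_0)\times I$.
\end{lemma}

\proof
The inclusion $M_0\to W$ is a simple homotopy equivalence, and hence so is $S(M_0)\to S(W)$. Apply the $s$-cobordism theorem to $S(W)$, which has dimension at least $6$, and then to $D(W)$ relative to $S(W)$.
\endproof

Now let $M_0,M_1\subset N$ be taut submanifolds dual to $\alpha$ with the same Euler characteristic. A generic homotopy between defining sections of $L$ vanishes along a cobordism $W\subset N\times I$ from $M_0$ to $M_1$. This is an $(N,\xi)$-manifold for $\xi=\nu_N\oplus L$, where $\nu_N$ is the stable normal bundle of $N$. By Proposition \ref{P:connected} it is a surgery problem of the above kind with $q=n$. The next theorem says that solving this problem abstractly is enough to produce an isotopy.

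\begin{theorem}\label{T:isotopy}
Suppose that $M_0$ is admissible and that $W$ is $(N,\xi)$-bordant rel boundary to an $h$-cobordism $W'$. Then there is a diffeomorphism $\varphi$ of $N$, isotopic to the identity, which takes a tubular neighborhood of $M_0$ onto one of $M_1$. If $n\ge3$, we may arrange that $\varphi(M_0)=M_1$. If $n=2$ and $W'$ is the mapping cylinder of a diffeomorphism $f\colon M_0\to M_1$, we may arrange that $\varphi|_{M_0}=f$.
\end{theorem}

\proof
The exterior $E_W$ of $W$ lies in $B\times I$, just as the exteriors $C_i$ of the $M_i$ lie in $B$. It is a $(B,\eta)$-manifold, where $\eta$ is the pull-back of $\nu_N$. Write $N\times I=D(W)\cup E_W$. After a homotopy, the projection to $N$ factors through $W$ on the first piece and through $B$ on the second.

Let $Z$ be the bordism from $W$ to $W'$. Then $D(Z)$ is an $(N,\nu_N)$-manifold, and $S(Z)$ with its natural map to $B$ is a $(B,\eta)$-manifold. Put $E=E_W\cup_{S(W)}S(Z)$. Its boundary is the union of $C_0$ and $C_1'=S(W')\cup C_1$. Gluing $D(Z)$ to a collar on $N\times I$ shows that
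\begin{equation}\label{E:bordant}
\text{$D(W')\cup E$ is $(N,\nu_N)$-bordant rel boundary to $N\times I$.}
\end{equation}

By Proposition \ref{P:connected}, $E$ is a surgery problem over $(B,\eta)$ with $q=m$. The class $w_{m+1}(\eta)$ vanishes on spherical classes, because there it agrees with the Wu class $v_{m+1}(N)=0$. Let $X\subset\Lambda^{2\ell}$ be the associated summand and let $\kappa\colon X\to H_m(C_0;\Lambda)$ be the other component of the boundary map. The image of $\kappa$ is the kernel of $H_m(C_0;\Lambda)\to H_m(E,O;\Lambda)$. By the relative Hurewicz theorem, the cores of $O$ generate the kernel of $H_m(E;\Lambda)\to H_m(B;\Lambda)$. So the image of $\kappa$ is the module $K$ of $C_0$. Classes which bound in $E^\circ$ have intersection number zero in $\partial E^\circ$, and hence
$$\lambda(v,w)=\pm\lambda_{C_0}(\kappa v,\kappa w)\qquad\text{for }v,w\in X,$$
with a fixed sign. By Proposition \ref{P:form} and admissibility, Proposition \ref{P:complement} applies to $X$.

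We obtain $g\in U(\Lambda)$ such that $gX$ projects isomorphically onto $\Lambda^\ell\oplus0$. After composing $g$ with some $\Delta(a)$, this projection is simple. The unit $u=\det g$ satisfies $u\bar u=1$. The constant coefficient of $u\bar u$ is the sum of the squares of the coefficients of $u$, so $u=\pm t^i$. Since $SK_1(\Lambda)=0$ \cite{oliver}, the isometry $g$ is simple and defines $z\in L^s_{2m+1}(\Lambda)$.

This group vanishes unless $m$ is odd and $d$ is even. In that case it has order $2$ and is the image of $L_{2m+1}(\Z[\Z])$, the codimension one Arf invariant; see \cite{hambleton-taylor} and \cite[\S13A]{wall-book}. If $z\ne0$, we replace $Z$ by its boundary connected sum along $W'$ with the framed plumbing $P^{2m}$ of Kervaire invariant one. This changes $W'$ by connected sum with the homotopy sphere $\partial P$, which is standard if $n=2$. It changes $E$ by attaching $S^1\times P$ along $S^1\times D^{2m-1}\subset C_1'$, where $S^1$ represents $t$. In other words, we attach a normal cobordism over $C_1'$ whose surgery obstruction is the nonzero element. This cobordism retracts onto $C_1'$, so the new summand is the direct sum of $X$ and a Lagrangian representing that obstruction. The new value of $z$ is therefore zero, and \eqref{E:bordant} still holds.

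By Theorem \ref{T:kreck}(1), $E$ is $(B,\eta)$-bordant rel boundary to an $s$-cobordism $E'$. Let $Q=D(W')\cup E'$. By Lemma \ref{L:product} and the $s$-cobordism theorem there is a diffeomorphism $\Theta\colon N\times I\to Q$ which is the identity on $N\times0$ and takes $D(M_0)\times I$ onto $D(W')$. If $W'$ is a product, as it is for $n\ge3$, then $\Theta$ can be chosen to extend any given product structure on $W'$.

By \eqref{E:bordant}, $Q$ is normally bordant rel boundary to $N\times I$. So it defines an element of the smooth structure set of $N\times I$ rel boundary with trivial normal invariant. Since $N$ is simply connected, the surgery exact sequence \cite[\S10]{wall-book} shows that $Q\#\Sigma$ is diffeomorphic to $N\times I$ rel boundary for some homotopy sphere $\Sigma$. We form this connected sum inside $E'$ before choosing $\Theta$. Then $\Theta$ becomes a pseudo-isotopy from the identity of $N$ to a diffeomorphism $\varphi$ with the required effect on $M_0$ and its neighborhood. By Cerf's theorem \cite{cerf}, $\varphi$ is isotopic to the identity.
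\endproof

%
%
\section{Classification}

It remains to turn $W$ into an $h$-cobordism. In $\CP^3$ we can prescribe the result.

\begin{lemma}\label{L:cylinder}
Let $N=\CP^3$, and let $f\colon M_0\to M_1$ be a diffeomorphism preserving $h$. Then $W$ is $(N,\xi)$-bordant rel boundary to the mapping cylinder of $f$ with a suitable normal structure.
\end{lemma}

\proof
Since $h^2=d>0$, the map $f$ preserves orientation; we use it to identify both manifolds with $M$. The two maps $M\to\CP^3$ are homotopic because they agree on $H^2$. The two normal structures then differ by a map $M\to SO$, which is null-homotopic since $H^1(M;\Z/2)=0=H^3(M;\Z)$. So the structures extend over $M\times I$, and $W\cup(M\times I)$ represents an element of the bordism group $\Omega_5(\CP^3,\xi)$. We must choose the extension so that this element is zero.

In total degree $5$ the Atiyah-Hirzebruch spectral sequence has two nonzero terms, $E^2_{2,3}=H_2(\CP^3;\pi_3^s)=\Z/24$ and $E^2_{4,1}=\Z/2$. The differentials $E^2_{6,0}\to E^2_{4,1}\to E^2_{2,2}$ are dual to $Sq^2+w_2(\xi)$, where $w_2(\xi)=dx$. This operation takes $x^2$ to $dx^3$ and $x$ to $(1+d)x^2$. So one of the two differentials is nonzero, and $\Omega_5(\CP^3,\xi)$ is a quotient of $E^2_{2,3}$. It is thus generated by any manifold mapping to $\CP^1$ with a regular fibre that generates $\pi_3^s$.

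By Proposition \ref{P:connected} there is a connected oriented surface $F\subset M$ with $\langle h,F\rangle=1$. Let $\nu$ be its normal $3$-disk bundle in the interior of $M\times I$. Since $\nu$ is oriented and $\pi_4(SO)=0$, there is a map $\nu/\partial\nu\to SO$ which generates $\pi_3(SO)$ on each fibre. Twist the normal structure of $M\times I$ by this map. The bordism class changes by the class of the double of $\nu$, with the twisted structure on one half. This is a bundle over $F$ whose fibres are framed $3$-spheres generating the image of $J$, which is all of $\pi_3^s$. So it is a generator of $\Omega_5(\CP^3,\xi)$. Twisting along enough parallel copies of $F$ makes the class zero.
\endproof

\proof[Proof of Theorem \ref{T:main}]
Necessity is clear. Conversely, orient $M$ so that $d=h^2$ is positive, and let $M_i=\iota_i(M)$ and $f=\iota_1\iota_0^{-1}$. The submanifold $M_0$ is admissible by Proposition \ref{P:projective}(1). By Lemma \ref{L:cylinder} and Theorem \ref{T:isotopy} there is a diffeomorphism $\varphi$, isotopic to the identity, with $\varphi\iota_0=\iota_1$.
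\endproof

\begin{corollary}\label{C:exotic}
Let $M\subset\CP^3$ be taut of degree $d\ge1$. Consider the pairs $(M',h')$, with $M'$ a closed oriented simply connected $4$-manifold, such that $(H^2(M'),h')$ is isometric to $(H^2(M),h)$. Each such pair is realized by a taut embedding, unique up to isotopy, with the same exterior as $M$. For $M=V_d$ and $d\ge5$ this gives infinitely many non-isotopic submanifolds diffeomorphic to $V_d$.
\end{corollary}

\proof
The isometry is induced by an $h$-cobordism \cite{wall-4,kreck-h}, over which $L$ extends. By Lemma \ref{L:product}, the tubular neighborhood of $M$ is also a disk bundle over $M'$. This gives the embedding, and uniqueness is Theorem \ref{T:main}.

For $d\ge5$ every diffeomorphism of $V_d$ preserves the canonical class $(d-4)h$ up to sign \cite{friedman-morgan}. So $|h\cdot h'|$ is an invariant of the pair $(V_d,h')$. Choose an isotropic class $v$ with $v\cdot h\ne0$, and a class $w$ orthogonal to $v$ with $w\cdot w$ even and nonzero. The Eichler transformation defined by $v$ and $kw$ takes $h$ to a class $h'$ with $h\cdot h'=d-k^2(w\cdot w)(v\cdot h)^2/2$, and these numbers are unbounded.
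\endproof

\proof[Proof of Theorem \ref{T:higher}]
The conditions are clearly necessary, and they imply $\chi(M_0)=\chi(M_1)$. Proposition \ref{P:projective} shows that $M_0$ is admissible. The cobordism $W$ is bordant to an $h$-cobordism by Theorem \ref{T:kreck}(4) if $n$ is even, and by Theorem \ref{T:kreck}(2) if $n$ is odd. Now apply Theorem \ref{T:isotopy}.
\endproof

To find hyperbolic planes we use a result of Nikulin \cite[Corollary 1.13.5]{nikulin}: an indefinite even nondegenerate lattice contains a hyperbolic plane if its form has rank at least $3$ modulo every prime. For even $n$ the form on the kernel of $H_n(M)\to H_n(N)$ is even, because the Wu class of $M$ is pulled back from $N$.

\proof[Proof of Corollary \ref{C:Vd}]
The exterior of $S^n\times S^n\subset S^{2n+2}$ is homotopy equivalent to $S^1\vee S^m\vee S^m$, so this submanifold is taut. A connected sum of taut pairs is taut by van Kampen's theorem and excision. Thus an unknotted handle preserves tautness and increases $b_n$ and $r$ by $2$. The parity of $b_n(M)$ is determined by $d$. After adding handles to the smaller submanifold, we may therefore assume that $b_n(M)=b_n(M_0)$, where $M_0$ is $V_d$ with zero or more handles.

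By Proposition \ref{P:projective}, $M_0$ is admissible. For odd $n$ we conclude as in the previous proof. For even $n$, part (3) of that proposition gives $b_n(M_0)\ge|\sigma(M_0)|+4$. So the orthogonal complement of $h^{n/2}$ is indefinite. It has rank at least $4$ and cyclic discriminant group, so it contains a hyperbolic plane. Theorems \ref{T:kreck}(3) and \ref{T:isotopy} now apply.
\endproof

\proof[Proof of Theorem \ref{T:general}]
The inequality implies that $M_0$ is admissible, so by Theorem \ref{T:isotopy} it suffices to make $W$ an $h$-cobordism. For odd $n$ use Theorem \ref{T:kreck}(2). For even $n$ we have $\sigma(M_0)=\sigma_0$ and
$$r(M_0)=b_n(M_0)-2b_n(N)+b_m(N).$$
Hence the positive and negative indices of $H_n(M_0)$ are both at least $\beta_n+2$. The group $H_n(N)$ is generated by $\beta_n$ elements. So the form on the kernel of $H_n(M_0)\to H_n(N)$ is indefinite, and has rank at least $b_n(M_0)-2\beta_n\ge4$ modulo every prime. Applying Nikulin's result to the quotient by the radical, we find a hyperbolic plane in the kernel. Now use Theorem \ref{T:kreck}(3).
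\endproof

\begin{corollary}\label{C:ample}
Let $N$ be a closed simply connected almost complex manifold of dimension $2m\ge8$, and let $a\in H^2(N)$ satisfy $a^m>0$. For all large $k$, any two taut submanifolds dual to $ka$ whose Euler characteristic is given by the adjunction formula are isotopic.
\end{corollary}

\proof
The adjunction formula gives $r=k^ma^m+O(k^{m-1})$. Let $f_i(c)$ be the coefficient of $y^i$ in $e^{cy}/\cosh y$. Then $f_2=(c^2-1)/2$ and $f_i'=f_{i-1}$. For $i>0$, the polynomial $f_i$ vanishes at $0$ if $i$ is odd and at $\pm1$ if $i$ is even. So $|f_m|\le1/2$ on $[-1,1]$, and $\tau\le k^ma^m/2+O(k^{m-1})$ by \eqref{E:r-sigma}. Theorem \ref{T:general} applies for large $k$.
\endproof

Smooth ample divisors and Donaldson's hypersurfaces \cite{donaldson} are taut, by the Morse theoretic proof of the Lefschetz theorem. So on such an $N$, two integral symplectic forms with the same cohomology class and the same Chern classes have smoothly isotopic Donaldson hypersurfaces in each large degree.\\[1ex]
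{\bf Remarks on the proof.} Applying modified surgery to an exterior in order to compare embeddings is an established idea; see for example \cite{crowley-skopenkov} for $4$-manifolds in $7$-space. The use of strong approximation to pass from local to global isometries goes back to Eichler and Kneser, and Crowley and Sixt \cite{crowley-sixt} related Kreck's obstruction to embeddings of forms. The point specific to taut submanifolds is Proposition \ref{P:form}. The intersection form is divisible by $1-t$, but the quotient has large rank at every prime, and this is what allows the correction of determinants and spinor norms in Proposition \ref{P:complement}.

The constructions in \cite{freedman,rss} attach ambient handles to the submanifold, and for $n=2$ this requires embedded $2$-spheres in a $4$-manifold. All our surgeries take place on the cobordism or on its exterior. Dimension $4$ enters only through the question of whether $W'$ is a product, and in $\CP^3$ Lemma \ref{L:cylinder} lets us choose $W'$ to be one.

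\end{document}
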